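\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Spectral gaps, right translations and Kazhdan projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dru\c{t}u and Nowak which characterizes spectral gaps of isometric representations on uniformly convex Banach spaces by means of Markov operators. The main implication is obtained by integrating one scalar inequality against a right Haar measure. The proof needs neither admissible measures nor the splitting theorem for isometric representations. We also recover the effective form of the theorem, and bound the norm of a Markov operator by the overlap of the measure with its translates.
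\end{abstract}

\maketitle

\section{Introduction}

Property $(T)$ can be recognized in the maximal $C^*$-algebra of a group. It holds precisely when this algebra contains a \emph{Kazhdan projection}, an idempotent that acts in each unitary representation as the projection onto the fixed vectors \cite{AW,V}. Analogous idempotents for Banach representations underlie Lafforgue's strong property $(T)$ \cite{L}. Dru\c{t}u and Nowak showed that on uniformly convex spaces a spectral gap suffices to produce such a projection, as the limit of a random walk. The purpose of this note is to simplify the proof of their result.

\subsection*{Spectral gaps and random walks}

For a representation $\pi$ on $E$, we write $E^\pi$ for the fixed vectors, $E_\pi$ for the vectors annihilated by all invariant functionals, and $A_\pi^\mu$ for the average of $\pi$ against a probability measure $\mu$. The remaining terminology is recalled in Section \ref{sec:prelim}.

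\begin{theorem}[{Dru\c{t}u--Nowak \cite[Theorem 1.1]{DN}}]\label{thm:main}
Suppose that $\cF$ is a family of isometric representations of a locally compact group $G$, on Banach spaces that form a uniformly convex family $\cE$. Then each of the following statements implies the other two.
\begin{enumerate}
\item\label{gap} $\cF$ has a spectral gap.
\item\label{contr} For some compactly supported probability measure $\mu$ and some $\lambda<1$, all $\pi\in\cF$ satisfy $\|A_\pi^\mu|_{E_\pi}\|<\lambda$.
\item\label{conv} For some compactly supported probability measure $\mu$ and some $\mathfrak S<\infty$, all $\pi\in\cF$ satisfy
\[
\sum_{k\ge1}\big\|(A_\pi^\mu)^k-\cP_\pi\big\|\le\mathfrak S,
\]
where $\cP_\pi$ is the projection onto $E^\pi$ along $E_\pi$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication \eqref{gap}$\Rightarrow$\eqref{contr}. In \cite{DN} it is proved for \emph{admissible} measures, which are assembled from a density $\alpha$ and a function dominating the left translates of $\alpha$ by a Kazhdan set. The spectral gap is applied to the auxiliary vector $A_\pi^\alpha v$. Then $A_\pi^\mu v$ is cut into a part controlled by uniform convexity and a remainder, and the two are estimated separately. The argument continues to be used in this form, see for instance \cite[Section 3]{BG}. The proof of the theorem also relies on the splitting $E=E^\pi\oplus E_\pi$, which is imported from \cite{BFGM,BRS}.

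The auxiliary vector is needed because the translations are on the left: an element $s$ that moves $v$ may fail to move $\pi_gv$. On the right this difficulty disappears, since
\[
\|\pi_gv-\pi_{gs}v\|=\|v-\pi_sv\|\qquad\text{for every }g\in G.
\]
Thus one $s$, chosen for $v$ itself, serves along the entire orbit. By uniform convexity, no functional of norm one is close to $1$ at both $\pi_gv$ and $\pi_{gs}v$. Integrating this statement over $g$ proves \eqref{contr}, with $\mu$ the normalized right Haar measure of a compact set. There is no density to construct, no auxiliary vector and no remainder. The splitting theorem is not needed either: the existence of nearest points in a uniformly convex space takes its place.

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:eff}, on which the proof does not depend, recovers the explicit bound of \cite{DN} for all admissible measures and gives a bound for arbitrary compactly supported ones.

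\subsection*{Relation to earlier work}

The idea of applying uniform convexity to a vector and one of its translates, inside an average that dominates a measure and its translates, comes from \cite{DN}. Our contribution is to move the translation to the right and to reduce the estimate to the positivity of a scalar function. Integrating one minus a matrix coefficient is a classical device for unitary representations, see \cite[Appendix G]{BHV}. The use of vectors of minimal norm goes back to the ergodic theorems of Alaoglu and Birkhoff \cite{AB}.

For discrete groups a brief argument is given by Rosendal \cite[Lemma 5.2]{R}. It depends on the smallest atom of a finitely supported measure, and such measures do not suffice for general locally compact groups. For compactly generated groups, de la Salle \cite{dlS} characterized Kazhdan projections for general Banach representations by a local contraction property. We follow him in treating the existence of a complement of $E^\pi$ as something to be deduced.

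\section{Preliminaries}\label{sec:prelim}

\subsection{Convexity}

The modulus of convexity of a family $\cE$ of Banach spaces is the largest function $\delta:[0,2]\to[0,1]$ such that, for unit vectors $x,y$ in any $E\in\cE$,
\begin{equation}\label{eq:uc}
\|x-y\|\ge t\quad\Longrightarrow\quad\|x+y\|\le2-2\delta(t).
\end{equation}
The family is \emph{uniformly convex} if $\delta(t)>0$ for all $t>0$. In that case every non-empty closed convex subset of a space $E\in\cE$ has exactly one point of minimal norm. This textbook fact, the Hahn--Banach theorem and the existence of Haar measure are the only results needed for Theorem \ref{thm:main}.

\subsection{Representations and Markov operators}

Representations are isometric and strongly continuous, and measures on $G$ are Radon measures. For a compactly supported probability measure $\mu$, the \emph{Markov operator}
\[
A_\pi^\mu v=\int_G\pi_gv\,d\mu(g)
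\]
has norm at most $1$ and is the identity on $E^\pi$. The closed subspace $E_\pi$ is the intersection of the kernels of all $G$-invariant functionals in $E^*$. Such a functional takes the same value at $v$, $\pi_gv$ and $A_\pi^\mu v$, so
\begin{equation}\label{eq:coset}
v-\pi_gv\in E_\pi\quad\text{and}\quad v-A_\pi^\mu v\in E_\pi\qquad\text{for all }v\in E,\ g\in G.
\end{equation}
Hence $\pi_g$ and $A_\pi^\mu$ map each coset of $E_\pi$ into itself.

\subsection{Kazhdan pairs}

A \emph{Kazhdan pair} for $\cF$ consists of a compact set $Q\subseteq G$ and a number $\kappa\in(0,2]$ such that
\[
\max_{s\in Q}\|v-\pi_sv\|\ge\kappa\|v\|\qquad\text{for all }\pi\in\cF,\ v\in E_\pi .
\]
As in \cite{DN}, the family $\cF$ has a \emph{spectral gap} if it admits a Kazhdan pair and every $\pi\in\cF$ is \emph{complemented}, that is, $E=E^\pi\oplus E_\pi$. Complementation is also implicit in \eqref{conv}, where $\cP_\pi$ appears. We will deduce it from \eqref{contr}.

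\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove \eqref{gap}$\Rightarrow$\eqref{contr}$\Rightarrow$\eqref{conv}$\Rightarrow$\eqref{gap}, writing $A$ for $A_\pi^\mu$.

\subsection{From a spectral gap to a contraction}

Let $m$ be a right Haar measure on $G$, and let $K$ be a compact neighborhood of the identity.

\begin{theorem}\label{thm:key}
Let $(Q,\kappa)$ be a Kazhdan pair for $\cF$. Put $L=K\cup KQ$ and $\mu=m|_L/m(L)$. Then for every $\pi\in\cF$
\[
\|A|_{E_\pi}\|\le1-\frac{m(K)}{m(L)}\,\delta(\kappa).
\]
\end{theorem}

\begin{proof}
Take a unit vector $v\in E_\pi$, an element $s\in Q$ with $\|v-\pi_sv\|\ge\kappa$, and a real-linear functional $\varphi$ of norm one with $\varphi(Av)=\|Av\|$. The continuous function $f(g)=1-\varphi(\pi_gv)$ is non-negative, and \eqref{eq:uc} gives
\begin{equation}\label{eq:key}
f(g)+f(gs)=2-\varphi\big(\pi_g(v+\pi_sv)\big)\ge2\delta(\kappa)\qquad\text{for all }g\in G.
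\end{equation}
Integrate over $g\in K$. Since $K$ and $Ks$ lie in $L$,
\[
2\delta(\kappa)\,m(K)\le\int_Kf\,dm+\int_{Ks}f\,dm\le2\int_Lf\,dm=2m(L)\big(1-\|Av\|\big).\qedhere
\]
\end{proof}

The bound is less than $1$ and does not depend on $\pi$, so \eqref{gap} implies \eqref{contr}.

\subsection{From a contraction to a projection}

\begin{lemma}\label{lem:sum}
If $E$ is uniformly convex, then $E=E^\pi+E_\pi$.
\end{lemma}

\begin{proof}
For $v\in E$, the isometries $\pi_g$ preserve the coset $v+E_\pi$. They therefore fix its unique point of minimal norm.
\end{proof}

Assume \eqref{contr}. Since $A$ fixes $E^\pi$ and strictly contracts $E_\pi$, the sum in Lemma \ref{lem:sum} is direct. Write $v=z+w$ with $z=\cP_\pi v$ and $w\in E_\pi$. Then
\[
\|A^kv-z\|=\|A^kw\|\le\lambda^k\|w\|.
\]
In particular $A^kv\to z$, whence $\|z\|\le\|v\|$ and $\|w\|\le2\|v\|$. Thus
\begin{equation}\label{eq:rate}
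\|A^k-\cP_\pi\|\le2\lambda^k,
\end{equation}
and \eqref{conv} holds with $\mathfrak S=2\lambda/(1-\lambda)$.

\subsection{From a projection to a spectral gap}

Assume \eqref{conv} and let $v\in E_\pi$. Then $A^kv\to0$, so $v=\sum_{k\ge0}A^k(v-Av)$. Since $\cP_\pi(v-Av)=0$, it follows that
\[
\|v\|\le(1+\mathfrak S)\|v-Av\|\le(1+\mathfrak S)\max_{s\in\supp\mu}\|v-\pi_sv\|.
\]
Hence $\big(\supp\mu,\,1/(1+\mathfrak S)\big)$ is a Kazhdan pair. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
The additional assertions that accompany the theorem in \cite{DN} can be read off from the proof. Apart from Lemma \ref{lem:sum}, the last two steps use no convexity, so they apply to every complemented family. Under \eqref{contr} we have $\|v-Av\|\ge(1-\lambda)\|v\|$ on $E_\pi$, so $(\supp\mu,1-\lambda)$ is a Kazhdan pair. Finally, letting $k\to\infty$ in $A^k=I-\sum_{n<k}A^n(I-A)$ gives the Neumann series formula
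\[
\cP_\pi=I-\sum_{n\ge0}A^n(I-A).
\]
\end{remark}

\section{Effective estimates for other measures}\label{sec:eff}

Throughout this section $(Q,\kappa)$ is a Kazhdan pair for $\cF$, and $\mu$ is any compactly supported probability measure. We denote by $\nu s$ and $s\nu$ the images of a measure $\nu$ under $g\mapsto gs$ and $g\mapsto sg$.

\begin{proposition}\label{prop:dom}
Let $\theta\ge0$, and suppose that one of the following holds:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{right} for each $s\in Q$ there is a positive measure $\nu$ of mass at least $\theta$ with $\nu+\nu s\le\mu$;
\item\label{left} there is a positive measure $\nu$ of mass $\theta$ with $\nu+s\nu\le\mu$ for all $s\in Q$.
\end{enumerate}
Then $\|A_\pi^\mu|_{E_\pi}\|\le1-2\theta\,\delta(\kappa)$ for every $\pi\in\cF$.
\end{proposition}

\begin{proof}
Define $v$, $\varphi$ and $f$ as in the proof of Theorem \ref{thm:key}, so that $f\ge0$ and $\int f\,d\mu=1-\|A_\pi^\mu v\|$. In case \eqref{right}, choose $s$ as before and integrate \eqref{eq:key} against the corresponding $\nu$.

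Case \eqref{left} is the argument of \cite[Theorem 3.4]{DN} in scalar form. The vector $w=\int\pi_gv\,d\nu(g)$ lies in $E_\pi$ and has norm at most $\theta$. By \eqref{eq:uc}, some $s\in Q$ satisfies $\|w+\pi_sw\|\le(2-2\delta(\kappa))\theta$. Therefore
\[
\int f\,d\mu\ge\int f\,d(\nu+s\nu)=2\theta-\varphi(w+\pi_sw)\ge2\theta\,\delta(\kappa).\qedhere
\]
\end{proof}

A continuous or discrete $Q$-admissible measure \cite[Definition 2.1]{DN} has the form $(\alpha+\beta)/M$, where $\alpha$ is a probability measure and $\beta\ge s\alpha$ for all $s\in Q$. Its normalizing factor $M_\mu$ is the infimum of $M$ over the decompositions allowed there. A general admissible measure is a convex combination of one measure of each kind, and $1/M_\mu$ is the same combination of their reciprocal normalizing factors.

\begin{corollary}\label{cor:eff}
For every $\pi\in\cF$ we have
\[
\|A_\pi^\mu|_{E_\pi}\|\le1-\delta(\kappa)\Big(1-\tfrac12\sup_{s\in Q}\|\mu-\mu s\|_1\Big),
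\]
where $\|\cdot\|_1$ is the total variation norm. If $\mu$ is $Q$-admissible, then also
\[
\|A_\pi^\mu|_{E_\pi}\|\le1-\frac{2}{M_\mu}\,\delta(\kappa).
\]
\end{corollary}

\begin{proof}
For the first bound use \eqref{right} with $\nu=\frac12(\mu\wedge\mu s^{-1})$, which has mass $\frac12\big(1-\frac12\|\mu-\mu s\|_1\big)$. For the second use \eqref{left} with $\nu=\alpha/M$, or with the corresponding convex combination of two such measures, and optimize over the decompositions.
\end{proof}

The second bound is that of \cite[Theorem 3.4]{DN}. The first requires no special form of $\mu$, and so confirms the expectation, expressed in \cite[Section 2.2]{DN}, that more general measures can be used.

\begin{remark}
In \cite[Theorem 3.6]{DN} the rate \eqref{eq:rate} is stated without the factor $2$. Some factor is needed, because $\|I-\cP_\pi\|$ can exceed $1$, as observed in \cite{NR}. For the regular representation of $G=\mathbb Z/3\mathbb Z$ on $\ell_4(G)$, the vector $(1,-1,-1)$ shows that this happens. Let $u$ be the uniform measure on $G$ and $\mu=(1-t)\delta_e+tu$, with $0<t<1$. This measure is admissible for the Kazhdan set $G\setminus\{e\}$, and $\|A|_{E_\pi}\|=1-t$. However, $A-\cP_\pi=(1-t)(I-\cP_\pi)$ has norm greater than $1$ for small $t$.

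Theorem \ref{thm:main} is unaffected. Moreover, if $2\lambda^n<1$, then \eqref{eq:rate} shows that the convolution power $\mu^{*n}$ has the purely geometric rate $(2\lambda^n)^k$.
\end{remark}

\end{document}
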